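\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{label=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Act}{\operatorname{Act}}

\begin{document}
\title{Schmidt's theorem holds in every dimension\\ and fails for factor maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt proved that if two i.i.d.\ $\Z$-processes are finitarily isomorphic with finite expected coding radius in both directions, then their marginals agree up to a permutation. We prove this for $\Z^d$-processes and finite $d$-moments, answering a question of Gabor. It is enough that each process be such a factor of the other. Our main result is that a moment condition in one direction does not suffice, however high its order. For every $\alpha<\infty$ we construct two essentially different i.i.d.\ processes of equal entropy and a finitary factor map between them whose coding radius has a finite $\alpha$-moment. This is best possible, since finiteness of all moments does force the marginals to agree.
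\end{abstract}

\section{Introduction}

By the theorem of Keane and Smorodinsky \cite{KS}, entropy classifies finite-valued i.i.d.\ processes up to finitary isomorphism. One would like to know how efficient such a coding can be when the two processes are not relabelings of each other. Let $X\sim(A^{\Z^d},\mu)$ and $Y\sim(B^{\Z^d},\nu)$ be i.i.d.\ processes with finite alphabets and strictly positive marginals $p$ and $q$. The \emph{coding radius} $R_\phi(x)$ of a factor map $\phi:X\to Y$ is the least $n$ such that the restriction of $x$ to $\Lambda_n=[-n,n]^d$ a.s.\ determines $\phi(x)_0$. The map is \emph{finitary} if $R_\phi$ is a.s.\ finite, and it has a \emph{finite $\alpha$-moment} if $\E[R_\phi^\alpha]<\infty$.

For $d=1$, an entropy gap allows codings with exponential tails \cite{HHPR}. At equal entropy there are obstructions, the first of which were found by Parry \cite{P} and Krieger \cite{K}. Schmidt \cite{S} then proved that an isomorphism $\phi$ with $\E[R_\phi]<\infty$ and $\E[R_{\phi^{-1}}]<\infty$ preserves Tuncel's function \cite{T}
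\[
\beta_p(t)=\sum_{a\in A}p_a^t\qquad(t\in\mathbb R),
\]
so that $p$ and $q$ agree up to a permutation. Harvey and Peres \cite{HP} showed that no moment of order less than one suffices for this conclusion. They also showed that a factor map with a finite $\frac12$-moment between processes of equal entropy preserves the informational variance.

Gabor \cite{G} extended the last result to $\Z^d$, with the exponent $d/2$, by modeling $\phi$ on a finite torus. In connection with a question of Angel and Spinka \cite{AS}, he also proved that at equal entropy a factor map with exponential tails forces $p$ and $q$ to agree up to a permutation.

Two problems remain. The first, left open in \cite{G}, is whether Schmidt's theorem holds on $\Z^d$ for finite $d$-moments. The second is whether rigidity holds for factor maps, where nothing is assumed about an inverse, in the range between a finite moment and exponential tails. As far as we know, it was open even for $d=1$ whether two essentially different i.i.d.\ processes of equal entropy can be related by a factor map with finite expected coding radius. We settle both problems. The answer to the first is positive.

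\begin{thm}\label{thm:rigid}
Let $X$ and $Y$ be i.i.d.\ $\Z^d$-processes of equal entropy. If there is a factor map $\phi:X\to Y$ with $\E[R_\phi^d]<\infty$, then $\beta_p(t)\le\beta_q(t)$ for all real $t$. If there are such maps in both directions, then $p=q$ up to a permutation.
\end{thm}

The results of Schmidt and Gabor suggest that the inequality should always be an equality. Our main theorem shows that it need not be, even under a moment condition of arbitrarily high order.

\begin{thm}\label{thm:main}
For every $\alpha<\infty$ there are finite probability vectors $p,q$ of equal entropy, not permutations of each other, such that for every $d\ge1$ the corresponding $\Z^d$-processes admit a finitary factor map $\phi:X\to Y$ with $\E[R_\phi^\alpha]<\infty$. Moreover, $\phi$ is a measure-theoretic isomorphism.
\end{thm}

The vectors must depend on $\alpha$, because Gabor's argument for exponential tails needs only that all moments be finite (Proposition \ref{prop:all}). Thus finiteness of all moments is exactly the moment condition that makes factor maps rigid. We do not claim that the inverse in Theorem \ref{thm:main} is finitary; by Theorem \ref{thm:rigid} it cannot have a finite $d$-moment.

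Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid}, and the rest of the paper proves Theorem \ref{thm:main}. In our example the probability of a word of given length is determined by an additive integer, its charge. On a hierarchy of blocks we match $X$-words with $Y$-words of the same charge, and we improve the matching from level to level. The difficulty is that almost every site must decide early, from local information, that its output will never be revised.

We use two mechanisms. Small errors are corrected by \emph{heads}, which are rare patterns that can rewrite the sites they occupy and shift by one site. In any one configuration a head makes at most one step per level. A chain of configurations, each taking the place of the next, nevertheless carries mass across the whole block. Heads cannot correct the shortage of $X$-words of atypical charge, which is exponentially large because $\beta_p\neq\beta_q$. We fill this shortage with fictitious words, called \emph{ghosts}. At a much higher level, a ghost is replaced by a real word which borrows the missing charge from a sparse set of sites, a \emph{bank}.

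Markers and successive finite matchings go back to \cite{KS}, and routing through a random intermediate point is an idea of Valiant \cite{V}.

\section{Schmidt's theorem on $\Z^d$}\label{sec:rigid}

In this section $\phi$ is a finitary factor map between i.i.d.\ $\Z^d$-processes of equal entropy $h$. As in the one-dimensional arguments of \cite{K,S}, we follow the effect of changing finitely many symbols. Write $I_p(a)=-\log p_a$ and $I_q(b)=-\log q_b$, and let $R_u$ be the coding radius at the site $u$. The restriction of $x$ to $u+\Lambda_n$ tells whether $R_u(x)\le n$, and if so it gives $\phi(x)_u$. After discarding a null set that is invariant under translations and finite changes, this holds at every point.

We recall the $\T_N^d$-model of \cite{G}. Let $N\ge2n+1$ and $\T_N^d=(\Z/N\Z)^d$. For $\hat x\in A^{\T_N^d}$, let $\hat\phi(\hat x)_u$ be the symbol determined by the window of radius $n$ around $u$, or $*$ if this window determines none. Put $I_q(*)=0$ and
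\[
D(\hat x)=\sum_{u\in\T_N^d}\bigl(I_p(\hat x_u)-I_q(\hat\phi(\hat x)_u)\bigr).
\]
If $\hat X$ is i.i.d.\ with marginal $p$, equality of the entropies gives
\begin{equation}\label{eq:ED}
\E[D(\hat X)]=O\bigl(N^d\,\PP[R_\phi>n]\bigr).
\end{equation}
Part (i) of the next lemma is \cite[Lemma 2.3]{G}, and part (ii) has the same proof.

\begin{lem}\label{lem:torus}
\begin{enumerate}
\item $D\ge0$.
\item Let $N=6n+1$. If $\hat x\ne\hat x'$ agree outside $\Lambda_n$ and have the same image, then $e^{-D(\hat x)}+e^{-D(\hat x')}\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat y=\hat\phi(\hat x)$, and write $p(\hat x)$ and $q(\hat y)$ for the products of the probabilities of the symbols other than $*$. Tile a cube of side $mN$ with copies of $\hat x$. The image of any point of this cylinder agrees with $\hat y$, away from the stars, on the $(m-2)^d$ interior tiles. Hence $p(\hat x)^{m^d}\le q(\hat y)^{(m-2)^d}$, and $m\to\infty$ gives (i).

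For (ii), take translates of $\Lambda_{3n}$ as tiles and let each carry either $\hat x$ or $\hat x'$. A window of radius $n$ meets at most one of the central copies of $\Lambda_n$, so the image is as before. This gives $p(\hat x)+p(\hat x')\le q(\hat y)$.
\end{proof}

For a finite set $F$, let $F^+(x)\supseteq F$ be the set of $u$ such that $u+\Lambda_{R_u(x)}$ meets $F$. Changing $x$ on $F$ changes $\phi(x)$ only on $F^+(x)$. If $F$ is a cube of side $L$ and $\E[R_\phi^d]<\infty$, then
\begin{equation}\label{eq:plus}
\E|F^+|=\E[(L+2R_\phi)^d]=(1+o(1))L^d\qquad(L\to\infty).
\end{equation}

\begin{lem}\label{lem:cocycle}
Suppose that $\E[R_\phi^d]<\infty$. For a.e.\ $x$ and every $x'\neq x$ that differs from $x$ at finitely many sites, we have $\phi(x')\ne\phi(x)$ and
\begin{equation}\label{eq:cocycle}
\sum_u\bigl(I_p(x'_u)-I_p(x_u)\bigr)=\sum_u\bigl(I_q(\phi(x')_u)-I_q(\phi(x)_u)\bigr).
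\end{equation}
\end{lem}

\begin{proof}
Let $X'$ be obtained from $X$ by writing a fixed word on a fixed cube $F$. Its law is at most a constant times $\mu$. Take $n$ with $F\subseteq\Lambda_n$, put $N=6n+1$, and view the restrictions of $X,X'$ to $\Lambda_{3n}$ as configurations $\hat X,\hat X'$ on the torus. Their images agree outside $\Lambda_{2n}$.

We have $n^d\PP[R_\phi>n]\to0$. So, with probability tending to one, these images agree on $\Lambda_{2n}$ with $\phi(X)$ and $\phi(X')$ respectively, and $F^+(X)\subseteq\Lambda_{2n}$. On this event the two sides of \eqref{eq:cocycle} differ by $D(\hat X')-D(\hat X)$. If in addition $X\ne X'$ and $\phi(X)=\phi(X')$, then one of $D(\hat X),D(\hat X')$ is at least $\log2$, by Lemma \ref{lem:torus}(ii). But both tend to zero in probability, by \eqref{eq:ED} and Lemma \ref{lem:torus}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
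Let $F$ be a cube and $y=\phi(x)$, and let $x'$ range over all configurations that agree with $x$ outside $F$. By Lemma \ref{lem:cocycle}, the restrictions of $\phi(x')$ to $F^+=F^+(x)$ are distinct. Multiply \eqref{eq:cocycle} by $-t$, exponentiate, and sum over $x'$. We obtain
\[
|F|\log\beta_p(t)+t\sum_{u\in F}I_p(x_u)\le|F^+|\log\beta_q(t)+t\sum_{u\in F^+}I_q(y_u).
\]
Divide by $|F|$ and let $F$ grow. By \eqref{eq:plus} and the law of large numbers, the two sides converge in probability to $\log\beta_p(t)+th$ and $\log\beta_q(t)+th$. This proves the inequality. Maps in both directions give $\beta_p=\beta_q$, and distinct exponential functions are linearly independent.
\end{proof}

The next statement is what the proof of \cite[Theorem 1.2]{G} yields for polynomial tails.

\begin{prop}\label{prop:all}
If $k\ge2$ and $\E[R_\phi^{d(k-1)}]<\infty$, then $I_p(X_0)$ and $I_q(Y_0)$ have the same first $k$ moments. If all moments of $R_\phi$ are finite, then $p=q$ up to a permutation.
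\end{prop}

\begin{proof}
Take $N=(k+1)(2n+1)$, so that $N^{dk}\PP[R_\phi>n]=o(N^d)$. Put $f_1=\sum_uI_p(\hat X_u)$ and $f_2=f_1-D(\hat X)$. Since $0\le f_2\le f_1=O(N^d)$, equation \eqref{eq:ED} gives $\E f_1^k-\E f_2^k=o(N^d)$.

Any $k$ windows of radius $n$ miss a hyperplane of the torus in each direction, so they lift jointly to $\Z^d$. Hence each term in the expansion of $\E f_2^k$ is within $O(\PP[R_\phi>n])$ of the corresponding term for a sum of $N^d$ independent copies of $I_q(Y_0)$. The $k$th moments of the two i.i.d.\ sums therefore differ by $o(N^d)$. By induction on $k$ the lower moments agree, so this difference equals $N^d(\E I_p(X_0)^k-\E I_q(Y_0)^k)$. This proves the first claim. The moments determine the law of $I_p(X_0)$, which determines $p$ up to a permutation.
\end{proof}

\section{The two processes}\label{sec:example}

From now on $d=1$, and the notation of the last section is released. Fix an integer $a\ge10$ and put
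\[
\kappa=2-\frac1a,\qquad\eta=\frac1{4a},\qquad\gamma=1-\eta,\qquad\zeta=\frac\eta8,\qquad k=2000a^2.
\]
Choose an integer $n_0$, large in terms of $a$, and define
\[
n_{j+1}=\lfloor n_j^\kappa\rfloor,\qquad\ell_j=\lceil a\log_2n_j\rceil,\qquad\delta_j=n_j^{-40a}.
\]
Finally choose $j_*$, large in terms of $a$ and $n_0$, and let $K=n_{j_*}^{50a}$.

Constants, whether written $C$ or implicit, depend only on $a$ and $n_0$, never on $j_*$ or $K$. A quantity at level $j$ is \emph{negligible} if it is $O_c(n_j^{-c})$ for every $c$. Inequalities at levels $j\ge j_*$ are asserted for $j_*$ large enough.

A \emph{spin} is one of the symbols $-,+_0,+_1$. These have weights $\frac12,\frac14,\frac14$ and signs $-1,1,1$. A \emph{letter} consists of $k+2$ spins, a \emph{head bit}, a \emph{bank bit}, and a positive integer called the \emph{register}. Let $\chi$ be the product of the signs of the first $k$ spins. The alphabet $A$ consists of the letters with register at most $K-\chi$, and $B$ of those with register at most $K$. In both alphabets, the probability of a letter is the product of the weights of its spins divided by $4K$. This defines probability vectors $p$ and $q$, and
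\begin{equation}\label{eq:beta}
\frac{\beta_p(t)}{\beta_q(t)}=1-\frac1K\left(\frac{2^{1-t}-1}{2^{1-t}+1}\right)^k.
\end{equation}
Thus $p$ and $q$ have equal entropy and are not permutations of each other. In Section \ref{sec:limit} we will add to both an independent fair bit, to serve as a source of markers.

Write $\mu$ and $\nu$ for the product measures, on any set of sites. Under $\nu$ all signs and bits are independent and fair. Under $\mu$ their law is multiplied by the density $\prod_u(1-\chi_u/K)$. We call the last two spins of a letter its \emph{gauge spin} and its \emph{free spin}. Under $\mu$, the gauge spins, free spins and bank bits are independent of each other and of all other coordinates.

A \emph{block of level $j$} is an interval of length between $n_j$ and $5n_j$. If $j>0$, it comes with a partition into blocks of level $j-1$, its \emph{children}; there are at most $n_j$ of them. By a block $J\subseteq I$ we mean $I$ or one of its descendants. All choices made for a block will depend on it only up to translation.

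The \emph{charge} $S$ of a word is the sum of the signs of all its spins. A word on a block $I$ has $N=(k+2)|I|$ spins. A word of charge $s$, whether in $A^I$ or in $B^I$, has probability
\begin{equation}\label{eq:weight}
(4K)^{-|I|}\,2^{-(3N+s)/2}.
\end{equation}
We always take $s\in\{-N,-N+2,\dots,N\}$ and write $\tau=s/N$. For any set $\cE$ whose elements have a charge, $\cE(s)$ is the set of elements of charge $s$.

\begin{lem}\label{lem:ratio}
Let $I$ have level $j\ge j_*$ and put $\rho=|A^I(s)|/|B^I(s)|$. Suppose that $j=j_*$ or $|\tau|\le n_j^{-\zeta}$. Then $|\rho-1|\le\delta_j/2$. If moreover $|\tau|\ge n_j^{-1/4}$, then $\rho\le1-2n_j^{-k}$.
\end{lem}

\begin{proof}
Put $n=|I|$, $t=\max(|\tau|,n^{-1/4})$ and $\epsilon=nt^k/K$. The hypothesis gives $n_j^{-k/2}\le\epsilon\le5n_j^{1-50a}$. Let $G_b$ be the expectation of a product of $b$ distinct signs under $\nu(\,\cdot\mid S=s)$. Then
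\[
\rho=\sum_{i=0}^n\binom ni(-K)^{-i}G_{ik}.
\]
Multiplying a product of $b$ signs by $S$ gives
\[
sG_b=bG_{b-1}+(N-b)G_{b+1},\qquad G_0=1,\quad G_1=\tau.
\]
For $b\le kn$ we have $N-b\ge2n$, so $|G_{b+1}|\le C(|\tau||G_b|+(b/n)|G_{b-1}|)$. By induction $|G_b|\le(C(|\tau|+\sqrt{b/n}))^b$, with a larger $C$. The $i$th term of the sum is therefore at most
\[
\Bigl(\frac{Cn}{iK}\bigl(|\tau|^k+(i/n)^{k/2}\bigr)\Bigr)^i
\]
in absolute value. This is at most $(C\epsilon)^i$ for $1\le i\le\sqrt n$, and at most $(C\epsilon+C/K)^i\le2^{-i}$ for larger $i$. Hence
\[
\rho=1-nG_k/K+O(\epsilon^2)=1+O(\epsilon).
\]
If $|\tau|\ge n^{-1/4}$, the recursion gives $G_k=\tau^k(1+O(n^{-1/2}))$. As $k$ is even, $\rho\le1-\epsilon/2$ in this case.
\end{proof}

For $|\tau|<1$ define $\lambda$ by $\tanh\lambda=\tau$, and let $\mu_\tau$ be the probability measure on $A^I$ proportional to $e^{\lambda S}\mu$. Define $\mu_{\pm1}$ by continuity. Under $\mu_\tau$ the gauge spins, free spins and bank bits are still independent, the bits are fair, and the signs of these spins have mean $\tau$.

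\begin{lem}\label{lem:tilt}
For $|\tau|<1$ we have $e^{-\lambda s}\E_\mu[e^{\lambda S}]\le(N+1)\nu(S=s)$. For every $s$ and every $F\subseteq A^I$,
\[
|F(s)|\le(N+1)\,\mu_\tau(F)\,|B^I(s)|.
\]
\end{lem}

\begin{proof}
We have $\E_\mu[e^{\lambda S}]=(\cosh\lambda)^N(1-\tau^k/K)^{|I|}\le(\cosh\lambda)^N$. The number $\nu(S=s)e^{\lambda s}(\cosh\lambda)^{-N}$ is the mass of a binomial distribution at its mode, so it is at least $1/(N+1)$. This proves the first claim. The second follows from $\mu(F(s))=e^{-\lambda s}\E_\mu[e^{\lambda S}]\mu_\tau(F(s))$ and \eqref{eq:weight}. For $\tau=\pm1$ it holds because $\mu_\tau=\mu(\,\cdot\mid S=s)$ and $\mu(S=s)\le\nu(S=s)$.
\end{proof}

We will use two standard facts repeatedly. By Hoeffding's inequality \cite{H}, an average of $n$ signs, independent or sampled without replacement, deviates from its mean by $t$ or more with probability at most $2e^{-nt^2/2}$. By the integrality theorem for flows \cite{FF}, any flow in a finite network can be \emph{rounded}: there is an integral flow whose value on each edge is the floor or the ceiling of the given value.

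\section{Heads}\label{sec:heads}

Let $I$ be a block of level $j\ge j_*$, and write $\ell=\ell_j$. A \emph{run} of a word is an interval, not necessarily maximal, on which its head bits vanish. The \emph{dock} $W=W_I$ consists of the first $3\ell+2$ sites of $I$. Note that
\[
2^{|W|}\le32n_j^{3a},\qquad K^{\ell}\ge n_j^{50a}.
\]
A word $y\in B^I$ is \emph{docked} if $W$ is a run of $y$. The docked words form a fraction $2^{-|W|}$ of each $B^I(s)$. A \emph{fiber} is the set of words obtained from a docked word by varying its registers on $W$.

\begin{defn}
A map from a finite set to $B^I$ is \emph{balanced} if every undocked word has exactly one preimage, every docked word has at most two, and every fiber $F$ has between $(1-n_j^{-30a})|F|$ and $(1+n_j^{-30a})|F|$ preimages.
\end{defn}

For the rest of this section let $j>j_*$. Then the docks of the children of $I$ have length at least $\ell+2$. Call $y\in B^I$ \emph{inert} if it has no run of length $\ell$. Let $U(y)$ be the union of the runs of length $\ell$ if there are any, and let $U(y)=W$ if $y$ is inert. Write $y\sim y'$ if the two words differ only in the registers on $U(y)$. This is an equivalence relation, and its \emph{classes} have at least $K^\ell$ elements.

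For $[u,u+\ell+1]\subseteq I$, let $H_u(z)$ be the word $z$ with its head bits on this interval replaced by $10^\ell1$; this pattern is the head. Let $u_0$ be the position for which the head is centered in $W$. Let $z^\circ$ be $z$ with its head bits on $W$ set to zero. There are four kinds of \emph{steps}:
\begin{itemize}
\item \emph{start}: $z\to H_u(z)$, if $[u,u+\ell+1]$ is a run of $z$;
\item \emph{slide}: $H_u(z)\to H_{u\pm1}(z)$;
\item \emph{work}: $H_u(z)\to H_u(z')$, if $z,z'$ have equal charge and agree outside $[u,u+\ell+1]$;
\item \emph{land}: $H_{u_0}(z^\circ)\to z$.
\end{itemize}
We say that $y\to y'$ is a \emph{move} in three cases: if $y'=y$; if $y$ is not inert and $y'\sim y$; or if there is a step $y_1\to y_2$ with $y\sim y_1$ and $y_2\sim y'$. Moves preserve the charge.

For $y\in B^\Z$, let $\Act_j(y)$ be the set of sites within distance $2$ of a run of length $\ell_j-1$. The next lemma shows that a site outside this set is safe from all later moves.

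\begin{lem}\label{lem:local}
Let $\Z$ be partitioned into blocks of level $j>j_*$, and let $y'$ be obtained from $y\in B^\Z$ by one move in each block. Then $y'=y$ outside $\Act_j(y)$, and $\Act_{j+1}(y')\subseteq\Act_j(y)$.
\end{lem}

\begin{proof}
A move inside a class changes only sites in runs of length $\ell$. Consider a step $y_1\to y_2$. It changes only sites within distance $2$ of a run of length $\ell$ of $y_1$, and $U(y_1)\subseteq\Act_j(y)$. We also have $U(y_2)\subseteq\Act_j(y)$. Indeed, start and work steps create no zeros. A slide shifts the head by one site and lengthens the run behind it by at most one. A landing changes head bits only on $W$, and both $W$ and the runs adjoining it lie in $\Act_j(y)$. This proves the first claim.

A site whose head bit changes from $1$ to $0$ is of one of three types.
\begin{enumerate}[label=(\alph*)]
\item It is the new front zero of a sliding head. It then lies in a maximal run of $y'$ of length exactly $\ell$.
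\item It is uncovered by a slide. On one side it then has a $1$ in $y'$, and on that side it adjoins a run of length $\ell$ of $y$.
\item It is one of the two $1$'s of a landing head. It then adjoins runs of length $\ell$ of $y$ on both sides.
\end{enumerate}
Let $M$ be a maximal run of $y'$ of length at least $\ell_{j+1}-1\ge\ell+2$. It contains no site of type (a), and a site of type (b) can only be an endpoint of $M$. Remove the sites of types (b) and (c) from $M$. Each remaining component either adjoins a site of type (c) or contains all of $M$ except its endpoints. In both cases it lies in a run of $y$ of length at least $\ell$. A site of type (b) cannot adjoin one of type (c), so every removed site has such runs on both sides. Hence the $2$-neighborhood of $M$ lies in $\Act_j(y)$.
\end{proof}

\begin{prop}\label{prop:heads}
Let $f$ be a map from a finite set $\cE$ to $B^I$ such that:
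\begin{enumerate}
\item $\bigl||f^{-1}(C)|/|C|-1\bigr|\le n_j^{-10a}$ for every class $C$;
\item if a word has more than one preimage, then the dock of $I$ or of one of its children is a run of that word;
\item $r(s)=|f^{-1}(B^I(s))|/|B^I(s)|$ satisfies $|r(s)-1|\le\delta_j$ for every $s$.
\end{enumerate}
Then there is a balanced map $f':\cE\to B^I$ such that $f(g)\to f'(g)$ is a move for every $g\in\cE$.
\end{prop}

\begin{proof}
We work in one set $B^I(s)$. Give a class $C$ the target $t(C)=|C|$ if it is undocked, and $t(C)=(1+2^{|W|}(r(s)-1))|C|$ if it is docked. For $y\in C$ define the excess
\[
e(y)=\bigl(|f^{-1}(C)|-t(C)\bigr)/|C|.
\]
Then $\sum_ye(y)=0$ and $|e|\le2n_j^{-10a}$. By (ii), a word with $e(y)>0$ has a run of length $\ell+2$.

Let $\Gamma$ be the group of bijections of $B^I$ generated by the permutations of the $N$ spins, the exchange of $+_0$ and $+_1$ in one spin, and the permutations of the $4K$ values of the two bits and the register at one site. It acts transitively on $B^I(s)$. Each of its elements is a product of at most $N^2$ charge-preserving bijections, each involving at most two neighboring sites. The head can slide to these sites in turn. So for every $\sigma\in\Gamma$ and every position $u$ there is a sequence $(u_i,\sigma_i)$ of at most $n_j^4$ pairs, leading from $(u,\mathrm{id})$ to $(u_0,\sigma)$, such that
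\[
H_{u_i}(\sigma_iz)\to H_{u_{i+1}}(\sigma_{i+1}z)
\]
is a slide or a work step for every $z$. These two kinds of steps are reversible.

We define a flow along steps by averaging the following paths over a uniform $\sigma\in\Gamma$. If $e(y)>0$, send mass $e(y)$ from $y$ by a start step to some $H_u(y)$, and from there to $H_{u_0}(\sigma y)$. If $e(y)<0$, send mass $|e(y)|$ from $H_{u_0}(\sigma y^\circ)$ back to $H_{u_0}(y^\circ)$, and land at $y$. Both $\sigma y$ and $\sigma y^\circ$ are uniform on $B^I(s)$, so the masses at the random endpoints cancel. The net outflow from every word $y$ is therefore $e(y)$.

The map $H_u$ is $2^{\ell+2}$-to-one, and $y\mapsto y^\circ$ is $2^{|W|}$-to-one. Hence the total outflow from any word is at most
\[
2n_j^{-10a}\Bigl(1+n_j^4\,2^{\ell+2}\bigl(|I|+2^{|W|}\bigr)\Bigr)\le\tfrac12.
\]
Inert words have no outflow.

The outflow from a class $C$ is thus at most $|C|/2\le|f^{-1}(C)|$. Share it equally among the elements of $f^{-1}(C)$, each having unit mass, and leave the rest of their mass in $C$. This is a fractional assignment of elements to classes in which each class $C$ receives $t(C)$. Round it. Each element now stays in its class or passes to another class along a single step, and $C$ receives $\lfloor t(C)\rfloor$ or $\lceil t(C)\rceil$ elements.

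It remains to place the elements inside the classes. In an inert class no element has left, and by (ii) the old elements occupy distinct words. Keep them in place and put the new ones on the vacant words. In any other undocked class use an arbitrary bijection. A docked class is a union of fibers. Spread its elements as evenly as possible over the fibers, and then over the words of each fiber. The relative error in a fiber is at most $2^{|W|}\delta_j+2K^{-|W|}\le n_j^{-30a}$, so the resulting map is balanced.
\end{proof}

\section{Banks}\label{sec:banks}

We next define the sites of an $X$-word at which charge may be borrowed. The first lemma provides $2^j$ such sites on an event of probability about $n_j^{-a}$. Since $\log n_j=O(\kappa^j)$ and $\kappa<2$, the cost per site tends to zero.

\begin{lem}\label{lem:bank}
For every block $I$, of any level $j\ge0$, one can define an event ``$I$ is alive'', depending only on the bank bits in $I$, with the following properties. Call $u\in I$ \emph{live} if all blocks $J$ with $u\in J\subseteq I$ are alive.
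\begin{enumerate}
\item The probability that $I$ is alive lies in $[\frac12n_j^{-a},n_j^{-a}]$.
\item If $I$ is alive, it has at least $2^j$ live sites.
\item Fair bits $b$ on $I$ can be coupled with fair bits $b'$ conditioned on $I$ being alive, so that they differ only at sites that are live for $b'$.
\end{enumerate}
\end{lem}

\begin{proof}
A block of level $0$ is alive if its first $\ell_0$ bank bits vanish. Let $j>0$ and $n=n_{j-1}$. The number $m$ of children is of order $n^{1-1/a}$, and $n_j^{-a}$ is of order $n^{1-2a}$. Let $P_r$ be the probability that at least two of the first $r$ children are alive. Then $P_1=0$ and $P_{r+1}-P_r\le mn^{-2a}\le\frac12n_j^{-a}$. Also $P_m$ is of order $m^2n^{-2a}$, so it exceeds $n_j^{-a}$. Hence some $P_r$ lies in the interval in (i), and we use the corresponding event. Part (ii) follows by induction.

For (iii), keep $b'=b$ if $I$ is alive for $b$. It then suffices to couple the law conditioned on ``not alive'' with the law conditioned on ``alive''. At level $0$ any coupling will do. At level $j$, being alive is an increasing event in the set of alive children, which has a product law. By Harris's inequality \cite{Ha}, this set is stochastically larger under the second conditioning than under the first. By Strassen's theorem \cite{St}, the two sets can be coupled as $L\subseteq L'$. Given these sets, use the inductive coupling on the children in $L'\setminus L$, and identical bits on the other children.
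\end{proof}

A block $J$ of level $j$ is \emph{tilted} in a word $x$ if the average sign of its gauge spins has absolute value at least $n_j^{-1/4}$. It is \emph{awake} if it is alive or tilted, and \emph{asleep} otherwise. This depends only on the bank bits and gauge spins of $x_J$. By Hoeffding's inequality,
\begin{equation}\label{eq:awake}
\mu(J\text{ is awake})\le2n_j^{-a}\qquad(j\ge j_*).
\end{equation}
A site $u$ is \emph{open} in $x\in A^I$ if all blocks $J$ with $u\in J\subseteq I$ are awake. Live sites are open. If $x$ has at least $Z$ open sites, let $V_Z(x)$ be the sum of the signs of the free spins at the first $Z$ of them. Put
\[
\psi(Z)=100\,Z^{1/(1+\eta)},\qquad T(Z)=400^{-1/\eta}Z^{1/(1+\eta)}.
\]
Let $Q_Z(x,\cdot)$ be the law of the word obtained by resampling these $Z$ free spins, conditioned on $|V_Z|\le\psi(Z)$. Resampling free spins does not change the open sites.

\begin{lem}\label{lem:resample}
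Let $Z$ be large, write $\psi=\psi(Z)$ and $T=T(Z)$, and let $V$ be a sum of $Z$ independent fair signs.
\begin{enumerate}
\item For every $x'\in A^I$,
\[
\sum_{x:\,|V_Z(x)|\ge\psi}\mu(x)\,Q_Z(x,x')\,e^{2|S(x)-S(x')|^\gamma}\le e^{-\psi^\gamma}\mu(x').
\]
\item If $v\equiv v'\equiv Z\pmod2$, $|v|\le\psi$ and $|v-v'|\le T$, then
\[
0<\PP[V=v]\le e^{|v-v'|^\gamma}\,\PP[V=v'].
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\PP[|V|\le\psi]\ge\frac12$, the sum in (i) is at most
\[
2\mu(x')\,\E\bigl[e^{4|V|^\gamma};\,|V|\ge\psi\bigr].
\]
When $|V|\ge\psi$ we have $V^2/Z\ge100|V|^\gamma$, and hence $4|V|^\gamma\le V^2/(4Z)-21\psi^\gamma$. Now use the sub-Gaussian bound $\E[e^{V^2/(4Z)}]\le\sqrt2$.

In (ii), both values lie in $[-2\psi,2\psi]\subseteq[-Z/2,Z/2]$. We have $\PP[V=v]/\PP[V=v+2]=(Z+v+2)/(Z-v)$. So on this range $\log\PP[V=v]$ is Lipschitz with constant $4\psi/Z=T^{-\eta}$. Finally, $T^{-\eta}|v-v'|\le|v-v'|^\gamma$.
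\end{proof}

Words of atypical charge have many open sites at no extra cost. For $I$ of level $j$, put $Z_j=\lceil\sqrt{n_j}\rceil$. Call $x\in A^I$ \emph{rich} if it has at least $Z_j$ open sites and $|V_{Z_j}(x)|\ge\psi(Z_j)$.

\begin{lem}\label{lem:rich}
If $j\ge j_*$ and $|\tau|\ge n_j^{-\zeta}$, then the number of words in $A^I(s)$ that are not rich is a negligible fraction of $|B^I(s)|$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tilt}, it suffices to show that $x$ is rich outside an event of negligible $\mu_\tau$-probability. Let $i$ be the least level with $n_i\ge16n_j^{4\zeta}$. Then $0<i<j$ and $n_i\le256n_j^{8\zeta}$. At levels $i$ and above, the threshold for being tilted is at most $|\tau|/2$. So each block $J\subseteq I$ of such a level fails to be tilted with probability at most $2\exp(-2n_j^{2\zeta})$, and we may assume that all of them are tilted.

Every alive block of level $i$ then contains an open site. These blocks are alive independently, and the expected number of alive ones is at least $n_jn_i^{-a-1}/10\ge n_j^{2/3}$. By the Chernoff bound there are at least $Z_j$ of them, outside a negligible event. The free spins are independent of the open sites. So, outside another negligible event, $|V_{Z_j}|\ge|\tau|Z_j/2$. This exceeds $\psi(Z_j)$, because $\psi(Z_j)/Z_j\le100n_j^{-2\zeta}$.
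\end{proof}

\section{The block maps}\label{sec:blocks}

To each block $I$ of level $j\ge j_*$ we will attach a finite set $\cE_I\supseteq A^I$ of \emph{states}, each with a charge, and a charge-preserving map $\phi_I:\cE_I\to B^I$. The states outside $A^I$ are the \emph{ghosts}. For a state $g$ of charge $s$, we write $\mu(g)$ for the number \eqref{eq:weight}.

If $j>j_*$ and $I_1,\dots,I_m$ are the children of $I$, put
\[
\cE^0=\prod_i\cE_{I_i}\supseteq A^I,\qquad\phi^0=\prod_i\phi_{I_i}:\cE^0\to B^I,
\]
where charges are added. We will also construct a charge-preserving map $\pi_I:\cE_I\to\cE^0$. By iterating these maps, a state $g\in\cE_I$ determines a state $g[J]\in\cE_J$ for every block $J\subseteq I$ of level at least $j_*$, with $g[I]=g$.

\begin{defn}
A word $x\in A^I$ \emph{covers} a state $g\in\cE_I$ if $g[J]=x_J$ for every block $J\subseteq I$ of level at least $j_*$ that is asleep in $x$. For $g\in\cE^0$ we use the same definition, restricted to $J\ne I$.
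\end{defn}

A block that is asleep contains no open site. This gives the following rule.
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{If $x$ covers $g$, and $x'$ differs from $x$ only at sites}\\
\text{that are open in $x'$, then $x'$ covers $g$.}
\end{gathered}
\end{equation}

Each ghost will carry a probability measure on the real words that may eventually replace it. For a family $(P_g)$ of probability measures on $A^I$, define its \emph{$\theta$-load} as
\[
\max_{x\in A^I}\ \frac1{\mu(x)}\sum_g\mu(g)\,P_g(x)\,e^{\theta|S(g)-S(x)|^\gamma}.
\]
The exponential factor is a reserve from which the difference in charge will be paid. Put $\theta_j=1+1/j$.

\begin{prop}\label{prop:blocks}
The sets $\cE_I$ and the maps $\phi_I,\pi_I$ can be chosen so that, for every block $I$ of level $j\ge j_*$:
\begin{enumerate}
\item $\phi_I$ is balanced;
\item if $j>j_*$, then $\phi^0(\pi_Ig)\to\phi_I(g)$ is a move for every $g\in\cE_I$;
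\item every $x\in A^I$ covers the state $x$;
\item $r_I(s)=|\cE_I(s)|/|B^I(s)|$ satisfies $|r_I(s)-1|\le\delta_j$ for all $s$, and $r_I(s)\le1-n_j^{-k}$ when $|\tau|\ge n_j^{-1/4}$;
\item each ghost $g$ has a probability measure $P_g$, supported on words that cover $g$, and this family has $\theta_j$-load at most $n_j^{-j}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=j_*$ take $\cE_I=A^I$. Lemma \ref{lem:ratio} gives (iv). For each charge, send one word to each undocked word, and spread the remaining ones evenly over the fibers and within them. This map is balanced, as at the end of the proof of Proposition \ref{prop:heads}. The other claims are trivial.

Now let $j>j_*$, and assume the claims for the children $I_1,\dots,I_m$. Call the elements of $\cE^0\setminus A^I$ \emph{old ghosts}.

\medskip\noindent\emph{Step 1: the product.}
For an old ghost $g=(g_i)$ let $P_g^0=\prod_iP_{g_i}$, where $P_x$ is the point mass at $x$ when $x$ is a word. By (iii) and (v), $P_g^0$ is supported on words that cover $g$. Since $|\cdot|^\gamma$ is subadditive, this family has $\theta_{j-1}$-load at most
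\[
\epsilon_0=\bigl(1+n_{j-1}^{-(j-1)}\bigr)^m-1,
\]
which is negligible.

If the dock of a child is a run of $y$, it lies in $U(y)$. So each class $C$ of $B^I$ is a disjoint union of product sets, whose factors are fibers or single undocked words of the children. By (i),
\begin{equation}\label{eq:class}
\bigl||(\phi^0)^{-1}(C)|/|C|-1\bigr|\le2mn_{j-1}^{-30a}\le2n_j^{1-15a}.
\end{equation}
A word that is undocked in every child has exactly one preimage under $\phi^0$.

\medskip\noindent\emph{Step 2: counting.}
Let $r^0(s)=|\cE^0(s)|/|B^I(s)|$. Writing $S_i$ for the charge in $I_i$, we have
\[
r^0(s)=\E_\nu\Bigl[\prod_ir_{I_i}(S_i)\Bigm|S=s\Bigr].
\]
The product lies between $1-m\delta_{j-1}$ and $2$. We claim that $r^0$ satisfies both upper bounds in (iv).

Suppose first that $|\tau|\ge2n_{j-1}^{-1/4}$. Apply Hoeffding's inequality for sampling without replacement. Outside a negligible event, the average sign in every child has absolute value at least $n_{j-1}^{-1/4}$, and then the product is at most $1-n_{j-1}^{-k}$. So $r^0(s)\le1-n_j^{-k}$.

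Suppose next that $|\tau|<2n_{j-1}^{-1/4}$. Then $|\tau|\le n_j^{-\zeta}$ and $|\lambda|\le4n_j^{-1/8}\le(2N)^{-\eta}$. Thus $|\lambda\Delta|\le|\Delta|^\gamma$ for every difference of charges $\Delta$. By Lemma \ref{lem:tilt},
\begin{align*}
\sum_{g\in\cE^0(s)\setminus A^I}\mu(g)
&\le e^{-\lambda s}\sum_{g\notin A^I}\sum_x\mu(g)P^0_g(x)\,e^{\lambda S(x)+|S(g)-S(x)|^\gamma}\\
&\le\epsilon_0e^{-\lambda s}\E_\mu[e^{\lambda S}]\le(N+1)\epsilon_0\,\nu(S=s).
\end{align*}
The old ghosts therefore contribute a negligible amount to $r^0(s)$, and Lemma \ref{lem:ratio} proves the claim.

\medskip\noindent\emph{Step 3: sorting the old ghosts.}
Sample a word from $P^0_g$ and change its bank bits by the transition kernel of the coupling in Lemma \ref{lem:bank}(iii). Let $P^1_g$ be the resulting law. By \eqref{eq:rule}, it is supported on words that cover $g$ and in which $I$ is alive. The kernel preserves the charge, and it takes $\mu$ to $\mu(\,\cdot\mid I\text{ is alive})\le2n_j^a\mu$. So the new family has $\theta_{j-1}$-load at most $\epsilon_1=2n_j^a\epsilon_0$, which is negligible.

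Put $Z=2^j$, $\psi=\psi(Z)$ and $T=T(Z)$. For $x$ sampled from $P_g^1$, let $\Delta=S(g)-S(x)$. One of the following events has probability at least $\frac13$:
\begin{enumerate}[label=(\alph*)]
\item $|\Delta|\ge T$;
\item $|\Delta|<T$ and $|V_Z(x)|\ge\psi$;
\item $|\Delta|<T$ and $|V_Z(x)|<\psi$.
\end{enumerate}
Choose one such event as the \emph{type} of $g$, and condition $P^1_g$ on it. This multiplies the load by at most $3$.

For type (a), let $P_g$ be the conditioned measure. Since $\theta_{j-1}-\theta_j\ge j^{-2}$, these measures have $\theta_j$-load at most $3\epsilon_1e^{-T^\gamma/j^2}$. For type (b), let $P_g$ be the conditioned measure followed by $Q_Z$. By subadditivity and Lemma \ref{lem:resample}(i), these measures have $\theta_j$-load at most $3\epsilon_1e^{-\psi^\gamma}$. Now $T^\gamma$ is a constant times $2^{j(1-\eta)/(1+\eta)}$, and
\[
2^{(1-\eta)/(1+\eta)}\ge2^{1-1/(2a)}>\kappa,\qquad\log n_j\le\kappa^j\log n_0.
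\]
Hence the ghosts of types (a) and (b) together have $\theta_j$-load at most $\frac13n_j^{-j}$.

\medskip\noindent\emph{Step 4: replacing ghosts by words.}
Let $\cG$ be the set of old ghosts of type (c). For $g\in\cG$, sample $x$ from the conditioned measure. Then resample the free spins at its first $Z$ open sites, conditioned on their signs summing to $V_Z(x)+\Delta$. This is possible by Lemma \ref{lem:resample}(ii), since $\Delta$ is even. The resulting law $L_g$ is supported on words of charge $S(g)$ that cover $g$.

Fix such a word $x'$ and let $v'=V_Z(x')$. Only ghosts of charge $S(x')$ can reach $x'$. For them $\mu(g)=\mu(x')$, and a starting word $x$ with $V_Z(x)=v$ has $\Delta=v'-v$. Apply the load bound to each starting word, and sum over its $Z$ resampled spins. Lemma \ref{lem:resample}(ii) gives
\[
\sum_{g\in\cG}L_g(x')\le3\epsilon_1\sum_{\substack{|v|<\psi\\|v-v'|<T}}e^{-|v-v'|^\gamma}\frac{\PP[V=v]}{\PP[V=v']}\le3\epsilon_1(2T+1)=:\epsilon_2,
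\]
which is negligible. Summing over $x'$ shows that $|\cG(s)|\le\epsilon_2|A^I(s)|\le2\epsilon_2|B^I(s)|$.

Consider the flow that sends one unit from a source to each $g\in\cG$, then $L_g(x)$ from $g$ to each word $x$, then from $x$ to the class of $\phi^0(x)$, and from there to a sink. Rounding it gives an injection $\iota:\cG\to A^I$ with $L_g(\iota g)>0$ for all $g$. Moreover, $\phi^0$ maps at most $2\epsilon_2|C|+1$ elements of $\iota(\cG)$ into any class $C$.

Define $\pi_I$ on $\cE^0\setminus\cG$ by $\pi_I(\iota g)=g$ for $g\in\cG$, and as the identity elsewhere. It is a charge-preserving bijection onto $\cE^0\setminus\iota(\cG)$. Property (iii) holds for $\iota g$ because this word covers $g$, and for all other words by induction.

\medskip\noindent\emph{Step 5: new ghosts.}
We form $\cE_I$ from $\cE^0\setminus\cG$ by adding, for each $s$, the least number of new ghosts that makes $r_I(s)\ge1-\delta_j$. When any are added, $r_I(s)\le1-\delta_j+|B^I(s)|^{-1}\le1-n_j^{-k}$. Together with Step 2 this proves (iv). At most $2m\delta_{j-1}|B^I(s)|$ new ghosts of charge $s$ are needed, and by Lemma \ref{lem:ratio} none are needed unless $|\tau|>n_j^{-\zeta}$.

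For such $s$, call $g\in\cE^0(s)\setminus\cG$ \emph{eligible} if $\phi^0(g)$ is docked and $g$ is an old ghost or a rich word. The docked words form a union of classes. By \eqref{eq:class}, Lemma \ref{lem:rich} and the bound on $|\cG(s)|$, there are at least $\frac122^{-|W|}|B^I(s)|$ eligible elements. Select as many of them as we need new ghosts, taking the same proportion over each class up to rounding. This proportion is at most $4m\delta_{j-1}2^{|W|}=O(n_j^{1-17a})$. For each selected $g$, introduce a new ghost $g'$ of the same charge, and set $\pi_I(g')=g$.

If $g$ is an old ghost, put $P_{g'}=P_g$. If $g$ is a rich word, put $P_{g'}=Q_{Z_j}(g,\cdot)$. By \eqref{eq:rule}, the measure of every ghost of $\cE_I$ is supported on words that cover its image under $\pi_I$. The block $I$ is awake in all these words, so they cover the ghost itself. By Step 3 and Lemma \ref{lem:resample}(i), the total $\theta_j$-load is at most
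\[
\tfrac23n_j^{-j}+e^{-\psi(Z_j)^\gamma}\le n_j^{-j}.
\]
This proves (v).

\medskip\noindent\emph{Step 6: balancing.}
We apply Proposition \ref{prop:heads} to $f=\phi^0\circ\pi_I$. By \eqref{eq:class} and Steps 4 and 5, the relative error in any class is at most
\[
2n_j^{1-15a}+2\epsilon_2+O(n_j^{1-17a})+2K^{-\ell_j}\le n_j^{-10a}.
\]
This is the first hypothesis. The second holds by the last sentence of Step 1, because new ghosts lie only over docked words. The third is contained in (iv). The resulting map $\phi_I$ satisfies (i) and (ii).
\end{proof}

\section{A factor map with a finite $\alpha$-moment}\label{sec:limit}

It remains to place the blocks on $\Z$ equivariantly and pass to the limit.

\begin{lem}\label{lem:markers}
Let $\omega$ be a sequence of independent fair bits indexed by $\Z$. There are nested partitions of $\Z$ into blocks of levels $j=0,1,\dots$, depending equivariantly on $\omega$, with the following property. Outside an event of negligible probability, the restriction of $\omega$ to $[-2n_j^3,2n_j^3]$ determines the level-$j$ block containing $0$, its two neighbors, and all their descendants.
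\end{lem}

\begin{proof}
Choose $r$ with $8n_j\le2^r<16n_j$. A \emph{$j$-seed} is a site at which the word $10^{r-1}$ begins, while no other occurrence begins within distance $2n_j$. Occurrences cannot overlap, so a given site is a $j$-seed with probability at least $2^{-r}(1-4n_j2^{-r})\ge1/(32n_j)$. These events are independent for sites spaced $5n_j$ apart.

Cut each gap between consecutive $j$-seeds, from the left, into intervals of length $2n_j$ and a last interval of length in $[2n_j,4n_j)$. Let $M_j'$ be the set of left endpoints. Put $M_0=M_0'$, and obtain $M_j$ by moving each point of $M_j'$ to the first point of $M_{j-1}$ at or to the right of it. By induction the gaps of $M_j$ lie in $[n_j,5n_j]$, so the sets $M_j$ define nested partitions into blocks.

The blocks in the statement are determined by the sets $M_i'\cap[-20n_j,20n_j]$, $i\le j$. These can be read from the given window whenever both $[-n_j^3,-20n_j]$ and $[20n_j,n_j^3]$ contain an $i$-seed for every $i\le j$. This fails with probability at most $2(j+1)e^{-n_j/200}$.
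\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to treat $d=1$, since in higher dimensions the map can be applied to every line parallel to the first axis. Choose $a>6\alpha$. Our marginals are $(\frac12,\frac12)\otimes p$ and $(\frac12,\frac12)\otimes q$. By \eqref{eq:beta}, they have equal entropy and are not permutations of each other. The map will have the form $(\omega,x)\mapsto(\omega,y)$. Fix $\omega$ and the partitions given by Lemma \ref{lem:markers}.

\medskip\noindent\emph{Definition and coding radius.}
For $j_*\le j\le L$ define $y^{j,L}\in B^\Z$ as follows. On a block $J$ of level $j$, contained in the block $I$ of level $L$, it equals $\phi_J(x_I[J])$. Put $y^j=y^{j,j}$, so that $y^j$ equals $\phi_J(x_J)$ on $J$. By Proposition \ref{prop:blocks}(ii), $y^{j+1,L}$ is obtained from $y^{j,L}$ by one move in each block of level $j+1$. Repeated use of Lemma \ref{lem:local} gives
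\begin{equation}\label{eq:stable}
y^L=y^{j,L}\quad\text{outside }\Act_{j+1}(y^{j,L}).
\end{equation}

Say that a site $u$ is \emph{settled at level $j$} if its level-$j$ block and the two neighboring blocks are asleep in $x$, and $u\notin\Act_{j+1}(y^j)$. Membership of $u$ in $\Act_{j+1}$ depends only on the sites within distance $\ell_{j+1}\le n_j$ of $u$. So being settled depends only on these three blocks and the restriction of $x$ to them. If $u$ is settled, Proposition \ref{prop:blocks}(iii) shows that $y^{j,L}=y^j$ on the three blocks. By \eqref{eq:stable}, $y^L_u=y^j_u$ for all $L\ge j$, whatever $x$ and the partitions are elsewhere.

The map $\phi_J$ is balanced and preserves the charge. So by \eqref{eq:weight}, the law of $\phi_J(x_J)$ is at most $\nu$ on undocked words and at most $2\nu$ on docked words. Different blocks are independent. Together with \eqref{eq:awake}, this gives
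\begin{equation}\label{eq:settled}
\mu(u\text{ is not settled at level }j)\le6n_j^{-a}+8(\ell_{j+1}+3)2^{1-\ell_{j+1}}\le7n_j^{-a}.
\end{equation}
Hence $y=\lim_Ly^L$ exists a.s., and $\phi(\omega,x)=(\omega,y)$ commutes with the shift. By Lemma \ref{lem:markers},
\[
\PP[R_\phi>2n_j^3]\le8n_j^{-a}\qquad(j\ge j_*).
\]
Since $n_{j+1}\le n_j^2$, it follows that $\PP[R_\phi>n]\le8(n/2)^{-a/6}$ for all large $n$. Thus $\E[R_\phi^\alpha]<\infty$.

\medskip\noindent\emph{The law of the image.}
By the same bounds, the law of $\phi_J(x_J)$ is within $2^{-|W_J|}$ of $\nu$ in total variation. A given finite set of sites meets at most two blocks of level $j$ once $j$ is large. By \eqref{eq:settled}, $y$ agrees with $y^j$ on this set with probability tending to one. So $y$ has law $\nu$ for a.e.\ fixed $\omega$, and $\phi$ is a factor map onto the required process.

\medskip\noindent\emph{Invertibility.}
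Let $J$ be the level-$j$ block containing $0$. With probability at least $1-35n_j^{1-a}-2^{1-|W_J|}$, the word $y_J$ equals $\phi_J(x_J)$ and is undocked. On this event $x_J$ is the unique preimage of $y_J$ under $\phi_J$. Thus $x_0$ is a limit in probability of functions of $(\omega,y)$, and $\phi$ is an isomorphism.
\end{proof}

\end{document}
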